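\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amscd,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\G}{\mathbb G}
\newcommand{\NQ}{\mathsf{NQ}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Web}{\mathsf{Web}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\es}{\varnothing}
\newcommand{\sm}{\setminus}

\begin{document}

\begin{center}
{\bf\LARGE Lie $n$-algebroids and Reidemeister webs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The geometrization problem asks for classical objects that correspond to graded manifolds of degree $n$ with a homological vector field, that is, to Lie $n$-algebroids. We show that, up to Morita equivalence, these objects are webs: ordinary manifolds with $n+2$ foliations in which every small cube with edges along the leaves closes. No further bundle, bracket or tensor is needed.

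We prove that the Morita categories of such webs and of Lie $n$-algebroids are equivalent for every $n$. For germs of webs in general position we obtain a classification up to isomorphism. It extends the correspondence between Reidemeister $3$-webs and Lie algebras to all Lie $n$-algebroids. Under this correspondence the abelian relations of the web compute the cohomology of degree $n$.
\end{abstract}

\section{Introduction}

\textsf{Lie $n$-algebroids.} A Lie $n$-algebroid is a non-negatively graded manifold of degree $n$ with a homological vector field $Q$ of degree $1$. For $n=1$ this is a Lie algebroid \cite{Va}. Courant algebroids give examples with $n=2$ \cite{Ro,S}. Over a point we get finite-dimensional $L_\infty$-algebras. After a choice of splitting, $Q$ can be written as an anchor and a sequence of higher brackets \cite{BoP}.

\medskip

\noindent\textsf{Geometrization process.} One would like to replace these data by an object of ordinary differential geometry. In degree $2$ this was done by Li-Bland \cite{LB}, see also \cite{JL}. In higher degree, Vishnyakova \cite{Vi} used iterated tangent bundles to describe graded manifolds by multiple vector bundles with odd vector fields. Bruce, Grabowski and Rotkiewicz \cite{BGR} and Heuer and Jotz \cite{HJ} gave descriptions by multiple vector bundles with an action of the symmetric group. These results concern the underlying graded manifold. The geometrization of $Q$ in degree $n>2$ is left open in \cite{Vi} and in \cite{HJ}. It is the last line of the following table.

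\begin{center}
\begin{tabular}{|c|c|}
\hline
{\bf Geometric structures} & {\bf Supergeometric structures}\\
\hline
Lie algebroids & degree $1$, with $Q$\\
\hline
VB-Courant algebroids & degree $2$, with $Q$\\
\hline
symmetric $n$-fold vector bundles & degree $n$, without $Q$\\
\hline
\textsf{Reidemeister $(n+2)$-webs} & \textsf{degree $n$, with $Q$}\\
(up to Morita equivalence) & (up to Morita equivalence)\\
\hline
\end{tabular}
\end{center}

\medskip

\noindent\textsf{Webs.} The answer comes from a much older subject. A Lie group $G$ gives three foliations on $G\times G$, namely the level sets of $x$, of $y$ and of $xy$. Reidemeister \cite{Re} found the incidence condition that singles out such $3$-webs: a cube with edges along the three foliations must close. Thus germs of transverse $3$-webs with this property correspond to Lie algebras, see \cite{BB,AG}. The same condition makes sense for any number of foliations, if we drop transversality and only ask that the intersections have constant rank. We call the resulting objects {\it Reidemeister webs}.

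\medskip

\noindent\textsf{Main result.} Let $P$ be a manifold with $r$ foliations. In the $r$ times iterated odd tangent bundle of $P$, consider the infinitesimal cubes whose edges in the $i$-th direction are tangent to the $i$-th foliation. For a Reidemeister web they form a graded manifold $\cQ(P)$. The sum of the $r$ de Rham differentials is a homological vector field on it. For every $n\geq1$ we prove the following.
\begin{enumerate}
\item The functor $\cQ$ induces an equivalence between Reidemeister $(n+2)$-webs and Lie $n$-algebroids, after Morita maps are inverted on both sides (Theorem \ref{th main}). No integrability or regularity is assumed, and the number $n+2$ cannot be lowered.
\item Isomorphism classes of germs of Reidemeister $(n+2)$-webs in general position are in bijection with Morita classes of germs of Lie $n$-algebroids (Theorem \ref{th local}). In particular, finite-dimensional Lie $n$-algebras up to quasi-isomorphism are the same thing as transitive germs of this kind up to diffeomorphism.
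\item The abelian relations of such a germ, modulo trivial ones, form the $n$-th cohomology of $Q$ (Theorem \ref{th abelian}).
\end{enumerate}
Unlike the first three lines of the table, the global statement is an equivalence of localized categories. We treat the usual case in which parity is degree modulo $2$.

The use of iterated tangent bundles follows \cite{Vi,BGR}, and $\cQ(P)$ is the total space of a multiple Lie algebroid in the sense of Voronov \cite{Vo1}. Resolving a higher object by a cubical diagram goes back to Loday \cite{Lo}, see also \cite{BP}. One may think of $P$ as the space of $(n+1)$-simplices of a local Lie $n$-groupoid \cite{SS}, foliated by its face maps, but we do not use integration theory. Lemma \ref{lem thick} is a variant of the gauge flow used in \cite{Vo2,SS}, and the formal part of Section 7.1 follows the method of Brown \cite{Br}. Discrete relatives of our webs are the polygroupoids of \cite{GKK}. The webs with many foliations studied by Goldberg \cite{Go} are assumed to be transverse, which ours usually are not.

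\section{NQ-manifolds and Reidemeister webs}

\subsection{NQ-manifolds and Morita maps}

Manifolds are smooth, Hausdorff, second countable and of pure dimension. An {\it NQ-manifold} $M$ is a graded manifold with finitely many local coordinates, all of non-negative degree, and with a vector field $Q$ of degree $1$ such that $Q^2=0$. Morphisms preserve the degrees and $Q$. We write $M_0$ for the base. An ordinary manifold is an NQ-manifold with $Q=0$, and the inclusion $M_0\to M$ is a morphism.

Let $T_kM$ be the vector bundle on $M_0$ dual to the linear parts of functions of degree $k$. The linear part of $Q$ defines the {\it tangent complex}
$$
\cdots\xrightarrow{\partial}T_2M\xrightarrow{\partial}T_1M\xrightarrow{\partial}T_0M=TM_0 .
$$
Its homology is always taken at a point of $M_0$. The image of the anchor $T_1M\to T_0M$ is closed under brackets, so it is a foliation wherever it has constant rank.

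A morphism is a {\it submersion} if it is surjective on every $T_k$ at every point. It is a {\it quasi-isomorphism} if it induces a quasi-isomorphism of tangent complexes at every point. By the implicit function theorem, a submersion is locally a projection of graded manifolds. Hence fibre products along submersions exist, and they commute with taking bases and tangent complexes.

\begin{definition}
A {\it cover} is a submersion whose base map is surjective with contractible fibres. A {\it Morita map} is a cover that is also a quasi-isomorphism.
\end{definition}

For Lie algebroids, Morita maps are the projections from pullback algebroids, as in \cite{Gi}, here with contractible fibres. We use one topological fact: a surjective submersion of manifolds with contractible fibres is a fibration, and hence a homotopy equivalence \cite{Me}. Applied to fibres, it shows that a composition of covers is a cover. It also shows that $f$ is a cover if $g$ and $f\circ g$ are covers. Covers and Morita maps are stable under pullback.

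Fix $n\geq1$. Let $\Lie_n$ be the category of Lie $n$-algebroids, that is, of NQ-manifolds with coordinates of degree at most $n$. Let $\NQ_n$ be the larger category of NQ-manifolds whose tangent homology vanishes above degree $n$ at every point. The symbol $\Ho$ denotes the localization of a category at its Morita maps.

\begin{lemma}\label{lem trunc}
There is a functor $\tau:\NQ_n\to\Lie_n$ that preserves Morita maps and is the identity on $\Lie_n$, together with a natural Morita map $M\to\tau M$. Hence $\Ho(\Lie_n)$ and $\Ho(\NQ_n)$ are equivalent.
\end{lemma}

The proof is in the Appendix. From now on we work in $\NQ_n$.

\subsection{Definition of a Reidemeister web}

Let $I=\{1,\dots,r\}$. We abbreviate $S\cup\{j\}$ to $S\cup j$ and $S\sm\{j\}$ to $S\sm j$.

\begin{definition}
An {\it $r$-web} is a manifold $P$ with foliations $F_1,\dots,F_r\subset TP$ such that $F_S:=\bigcap_{i\in S}F_i$ has constant rank for each $S\subset I$. We put $F_\es=TP$. A {\it morphism} of webs is a smooth map $f$ with $df(F_i)\subset F'_i$ for all $i$.
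\end{definition}

Near a point $p$, let $F_i$ be given by the fibres of a submersion $f_i$. For $S\subset I$, an {\it $S$-cube} is a family of points $(x_U)_{U\subset S}$ near $p$ such that
$$
f_i(x_U)=f_i(x_{U\sm i})\qquad\text{whenever } i\in U.
$$
An {\it $S$-corner} is such a family indexed by the proper subsets $U\subsetneq S$ only.

\begin{definition}\label{def R}
A web is a {\it Reidemeister web} if, for every $p\in P$, every $S\subset I$ and every neighbourhood $O$ of $p$, each $S$-corner sufficiently close to $p$ can be completed to an $S$-cube by a point $x_S\in O$. These webs form the category $\Web_r$.
\end{definition}

We will need a reformulation. For each non-empty $U$, select from the components of the maps $f_i$, $i\in U$, the components of a submersion $h_U$ with $\ker dh_U=F_U$ near $p$. For a component $h$ of $h_U$, let $i(h)\in U$ be the index it came from. Define $B_S\subset P^{2^{|S|}}$ near the constant cube at $p$ by the equations
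\begin{equation}\label{eq B}
h(x_U)=h(x_{U\sm i(h)}),\qquad \es\neq U\subset S,\quad h\text{ a component of }h_U .
\end{equation}
The system is triangular, so the equations have independent differentials. Thus $B_S$ is a manifold. It is obtained by adding the vertices one at a time, and adding $x_U$ is a submersion whose fibres are plaques of $F_U$. Every $S$-cube lies in $B_S$.

\begin{lemma}\label{lem B}
A web is a Reidemeister web if and only if, for all $p$ and $S$, all points of $B_S$ near the constant cube are $S$-cubes.
\end{lemma}

\begin{proof}
A corner satisfies the equations (\ref{eq B}) with $U\neq S$. If it is close to $p$, it extends to a point of $B_S$ close to $p$. This proves the ``if'' part.

Conversely, take a point of $B_S$ near the constant cube. By induction on $|S|$, its vertices $x_U$ with $U\neq S$ form a corner. Complete this corner by a point $x'_S$ close to $p$. Then $h_S(x_S)=h_S(x'_S)$, so $x_S$ and $x_S'$ lie in one plaque of $F_S$. Hence $f_i(x_S)=f_i(x'_S)=f_i(x_{S\sm i})$ for all $i\in S$.
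\end{proof}

A family of subspaces $F_i$ of a vector space $V$ has an {\it intersection complex}
\begin{equation}\label{eq int}
\cdots\to\bigoplus_{i<j}F_i\cap F_j\to\bigoplus_iF_i\to V .
\end{equation}
Its term of degree $k$ is $\bigoplus_{|S|=k}F_S$, and its differential is the alternating sum of inclusions. If there are $r\geq2$ subspaces, its homology vanishes above degree $r-2$. Indeed, the differential is injective on $F_I$. Moreover, the components of a cycle of degree $r-1$ agree up to sign, so they lie in $F_I$ and the cycle is a boundary.

\begin{definition}
A morphism of webs $f:P\to P'$ is a {\it Morita map} if it is a cover, $df(F_S)=F'_S$ for all $S$, and $df$ is a quasi-isomorphism of intersection complexes at every point.
\end{definition}

\section{Examples of Reidemeister webs}

\subsection{Example 1}

{\it Linear webs.} Any family of subspaces of a vector space defines a Reidemeister web. A corner is completed by $x_S=-\sum_{U\subsetneq S}(-1)^{|S\sm U|}x_U$.

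Take $r=n+2$, $P=\{a\in\R^r\mid \sum a_i=0\}$ and $F_i=\ker da_i$. This is the classical parallel web of $n+2$ families of hyperplanes in $\R^{n+1}$. For $S\ne I$ we have exact sequences $0\to F_S\to\R^{I\sm S}\to\R\to0$. They show that the homology of (\ref{eq int}) is one-dimensional and lies in degree $n$. This web will correspond to the abelian Lie $n$-algebra with a single coordinate of degree $n$.

\subsection{Example 2}

{\it Lie groups and Lie groupoids.} Suppose that $F_1,F_2,F_3$ are pairwise complementary. Then Definition \ref{def R} is Reidemeister's condition. Consider two small quadrilaterals whose sides run alternately along $F_1$ and $F_2$. If three pairs of corresponding vertices are joined by leaves of $F_3$, then so is the fourth pair.

More generally, the manifold of composable pairs $(x,y)$ in a Lie groupoid carries the $3$-web given by $x$, $y$ and $xy$. Here the foliations need not be complementary, and their sum need not have constant rank. In Section 6.1 we will see that the germ of this web at a unit corresponds to the Lie algebroid of the groupoid.

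\section{Constructions of NQ-manifolds and useful observations}

\subsection{Construction 1}

Let $W$ be a graded vector space with coordinates $\eta^a$ of non-negative degrees. Then $T[1]W$, with coordinates $\eta^a,d\eta^a$ and the de Rham differential, is an NQ-manifold with acyclic tangent complex. We identify $Y$ with $Y\times\{0\}\subset Y\times T[1]W$.

\begin{lemma}\label{lem thick}
Let $f:Y\to Z$ be a morphism of NQ-manifolds. There are a space $W$, an open neighbourhood $E$ of $Y$ in $Y\times T[1]W$, and an extension $g:E\to Z$ of $f$ with the following property. At each point of $Y_0$, the image of the tangent map of $g$ contains $T_kZ$ for all $k>0$ and equals $df(T_0Y)+\partial T_1Z$ in degree $0$.
\end{lemma}

\begin{proof}
Choose finitely many vector fields $V_a$ on $Z$, of degrees $-k_a<0$, whose values span all the bundles $T_kZ$ with $k>0$. Let $W$ have coordinates $\eta^a$ of degrees $k_a-1$. On $Z\times T[1]W$ put
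$$
X=\Big[Q+d,\ \sum_a\eta^aV_a\Big]=\sum_a\big(d\eta^a\,V_a\pm\eta^a[Q,V_a]\big).
$$
This vector field has degree $0$, commutes with $Q+d$, and vanishes on $Z$. Its time-one flow $\Phi$ is therefore defined near $Z$, preserves $Q+d$, and is the identity on $Z$. (The equations for the coordinates of positive degree are successively linear, so the flow exists wherever the base flow does.)

Put $g=\mathrm{pr}_Z\circ\Phi\circ(f\times\id)$. Along $Z$, the tangent map of $\mathrm{pr}_Z\circ\Phi$ is the identity on $TZ$. Up to sign, it sends the vectors dual to $d\eta^a$ and $\eta^a$ to $V_a$ and $\partial V_a$.
\end{proof}

The inclusion $Y\to E$ and the projection $E\to Y$ are quasi-isomorphisms. The following lemma, proved in the Appendix, controls the fibres.

\begin{lemma}\label{lem shrink}
Let $B$ be a manifold. Let $s$ be a smooth map to $B$, defined near $B\times\{0\}$ in $B\times\R^m$, with $s(x,0)=x$. Then there are arbitrarily small open neighbourhoods of $B\times\{0\}$ on which both $s$ and the projection to $B$ are covers.
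\end{lemma}

Apply both lemmas to the inclusion $Z_0\to Z$. For every NQ-manifold $Z$ we obtain an NQ-manifold $E$ with
\begin{equation}\label{eq atlas}
\text{a cover } E\to Z\quad\text{and a Morita map } E\to Z_0 .
\end{equation}

\subsection{Construction 2}

A {\it diagram} $E$ consists of NQ-manifolds $E_T$, $T\subset I$, and compatible morphisms $E_T\to E_U$ for $U\subset T$. It is {\it submersive} if for each $T\neq\es$ the map
$$
E_T\longrightarrow L_TE:=\lim_{U\subsetneq T}E_U
$$
is a submersion. These limits exist by induction. Indeed, the limit over a family of sets that is closed under taking subsets is built by adding one set $T$ at a time, and each step is a pullback of $E_T\to L_TE$. It also follows that $E_I$ has local coordinates $(u_T)_{T\subset I}$, where each $u_T$ is a group of functions, such that the $u_U$ with $U\subset T$ are coordinates on $E_T$.

\begin{definition}
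A morphism of submersive diagrams $E\to E'$ is a {\it refinement} if $E_\es\to E'_\es$ is the identity, $E_I\to E'_I$ is a cover, and for each $T\neq\es$ the map
\begin{equation}\label{eq N}
E_T\longrightarrow N_T:=L_TE\times_{L_TE'}E'_T
\end{equation}
is a submersion. A refinement of the constant diagram $M$ is called {\it admissible over $M$}.
\end{definition}

Adding one set at a time, we write $E_T\to E'_T$ as a composition of pullbacks of the maps (\ref{eq N}). In particular, it is a submersion. Refinements are stable under composition and under pullback along arbitrary morphisms of submersive diagrams. For example, if $E'$ is admissible over $M'$ and $f:M\to M'$ is a morphism, then $f^*E'=M\times_{M'}E'$ is admissible over $M$.

\subsection{Useful observations on complexes}

Let $C=(C_T)_{T\subset I}$ be a diagram of bounded, non-negatively graded chain complexes of finite-dimensional vector spaces. For disjoint sets $S,A\subset I$, let $K(S,A)$ be the total homotopy fibre of $(C_{U\cup A})_{U\subset S}$. Thus $K(\es,A)=C_A$, and for $j\notin S\cup A$ there is a homotopy fibre sequence
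\begin{equation}\label{eq fib}
K(S\cup j,A)\to K(S,A\cup j)\to K(S,A).
\end{equation}
The complex $K(T,\es)$ is the homotopy fibre of $C_T\to\holim_{U\subsetneq T}C_U$. We put $K_S=K(S,I\sm S)$. There are natural maps $K_{S\cup j}\to K_S$, and $K_\es=C_I$. Two kinds of diagrams will occur.

\smallskip

{\it Face diagrams.} Given subspaces $F_i\subset V$, let $C_T$ be the intersection complex of the subfamily $(F_j)_{j\notin T}$. The maps of the diagram are the inclusions. Adding one subspace to a family replaces its intersection complex by a mapping cone. Hence, by induction on $|S|$,
\begin{equation}\label{eq face}
K(S,A)\ \simeq\ \text{the intersection complex of }(F_{S\cup j})_{j\notin S\cup A}\text{ in }F_S ,
\end{equation}
and the first map in (\ref{eq fib}) is induced by inclusions. In particular $K_S\simeq F_S$, and $K(S,A)$ has no homology in negative degrees.

\smallskip

{\it Surjective diagrams.} Suppose that all maps $C_T\to\lim_{U\subsetneq T}C_U$ with $T\neq\es$ are surjective. This holds for the tangent complexes of a submersive diagram at a point of the base of $E_I$. Then $C_T=\bigoplus_{U\subset T}V_U$ as graded spaces, and homotopy fibres can be replaced by kernels. In particular
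$$
K_S=\bigcap_{i\in S}\ker(C_I\to C_{I\sm i})=\bigoplus_{U\supset S}V_U .
$$
A refinement induces surjections $K_S\to K'_S$. To see this, note that $K_S$ is the kernel of the map from $C_I$ to the limit over the sets that do not contain $S$, and add the remaining sets one at a time.

\smallskip

We will use the following condition on a diagram of complexes.

\begin{itemize}
\item[\bf(K)] For every $S$ we have $H_k(K_S)=0$ for $k\neq0$. The map $H_0(K_S)\to V:=H_0(K_\es)$ is injective, and its image is $\bigcap_{i\in S}F_i$, where $F_i$ is the image of $H_0(K_{\{i\}})$.
\end{itemize}

Face diagrams satisfy (K). For a surjective diagram of complexes of vector bundles, (K) is an open condition on the point. Indeed, exactness and injectivity are open conditions, the image always lies in the intersection, and the dimension of an intersection is upper semicontinuous.

If a surjective diagram satisfies (K), we have quasi-isomorphisms, natural in $T$,
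\begin{equation}\label{eq comp}
C_T\longleftarrow\bigoplus_{S\subset I\sm T}K_S[|S|]\longrightarrow\bigoplus_{S\subset I\sm T}F_S[|S|].
\end{equation}
Here $[k]$ raises degrees by $k$, and the two sums carry the total differential. The right map is a quasi-isomorphism by (K). For the left map, filter by the degree in $C$. The summand $V_U$ then contributes the augmented complex of the simplex on $U\sm T$, which is acyclic unless $U\subset T$. So the diagram $C$ is quasi-isomorphic to the face diagram of the subspaces $F_i$.

The next lemma is the reason for the number $n+2$.

\begin{lemma}\label{lem K}
Let $r=n+2$ and let $C$ be a surjective diagram. Suppose that $H_k(C_\es)=0$ for $k>n$, and that $H_k(C_T)=0$ for $k>0$ and $T\neq\es$. Then {\rm(K)} holds.
\end{lemma}

\begin{proof}
Induction on $|S|$ in (\ref{eq fib}) gives two statements. If $A\neq\es$, then $H_kK(S,A)=0$ for $k>0$. If $A=\es$, then $H_kK(S,\es)=0$ for $k>\max(0,n-|S|)$. Therefore
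\begin{equation}\label{eq van}
H_kK(S,A)=0\ \text{ for all }k>0,\quad\text{if }A\neq\es\text{ or }|S|\geq n .
\end{equation}
This applies whenever $|S\cup A|\geq r-2$. In particular it applies to $K_S$. It also shows, by (\ref{eq fib}) with $A=I\sm(S\cup j)$, that $H_0K_{S\cup j}\to H_0K_S$ is injective.

Now take distinct $i,j\notin S$, put $A=I\sm(S\cup i\cup j)$, and consider the square
$$
\begin{CD}
H_0K_{S\cup j} @>>> H_0K_S\\
@VVV @VVV\\
H_0K(S\cup j,A) @>>> H_0K(S,A\cup j).
\end{CD}
$$
The kernels of the vertical maps are $H_0K_{S\cup i\cup j}$ and $H_0K_{S\cup i}$. The bottom map is injective, because $H_1K(S,A)=0$ by (\ref{eq van}). Hence $H_0K_{S\cup i\cup j}=H_0K_{S\cup i}\cap H_0K_{S\cup j}$, and (K) follows by induction.
\end{proof}

A family of subspaces $(F_j)_{j\in J}$ of $V$ is a {\it coordinate family} if there is a decomposition $V=\bigoplus_{U\subset J}V_U$ with $F_j=\bigoplus_{U\ni j}V_U$. The following is a form of a standard distributivity criterion, compare \cite[Chapter 1]{PP}.

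\begin{lemma}\label{lem coord}
A family is a coordinate family if and only if the intersection complexes of all its subfamilies are exact in positive degrees.
\end{lemma}

\begin{proof}
For a coordinate family, each of these complexes is a direct sum of augmented complexes of simplices. Conversely, suppose that they are exact in positive degrees. By (\ref{eq fib}), so is every $K(S,\es)$ in the face diagram. Choose a complement $V_S$ to $\sum_{j\notin S}F_{S\cup j}$ in $F_S$. Then $F_S=\sum_{U\supset S}V_U$. By (\ref{eq face}),
$$
\dim V_S=\dim H_0K(S,\es)=\sum_{U\supset S}(-1)^{|U\sm S|}\dim F_U .
$$
M\"obius inversion gives $\dim F_S=\sum_{U\supset S}\dim V_U$, so the sums are direct.
\end{proof}

\section{A functor $\cQ$ from $\Web_{n+2}$ to $\NQ_n$}

Let $P$ be an $r$-web. The iterated odd tangent bundle $T[1]^rP$ is a $\mathbb Z^r$-graded manifold with $r$ anticommuting de Rham differentials $d_1,\dots,d_r$. Write $d_S$ for the product of the $d_i$, $i\in S$, in increasing order. If $x^a$ are coordinates on $P$, then the $d_Sx^a$ are coordinates on $T[1]^rP$. We say that $d_Sx^a$ has {\it weight $S$}.

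Let $\mathcal J$ be the sheaf of ideals generated by all $d_Sh$, where $h$ is a local first integral of $F_i$ for some $i\in S$. It is stable under every $d_j$.

\begin{proposition}\label{prop Q}
If $P$ is a Reidemeister web, then $\mathcal J$ defines a graded submanifold $\cQ(P)\subset T[1]^rP$ with base $P$. Its tangent bundle of weight $S$ is $F_S$.
\end{proposition}

\begin{proof}
We work near $p\in P$, in the notation of Section 2.2. The components of the $d_Uh_U$ are part of a coordinate system. So they define a graded submanifold $D$, whose tangent bundle of weight $U$ is $F_U$. We show by induction on $|S|$ that $d_Sh$ vanishes on $D$ for every first integral $h$ of $F_i$ with $i\in S$. By the chain rule and the induction hypothesis, it is enough to treat the components of $f_i$.

Adjoin odd variables $\theta_j$, $j\in S$, to the functions on $D$. For $U\subset S$, the formula
$$
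\gamma_U(h)=\Big(\prod_{j\in U}(1+\theta_jd_j)\,h\Big)\Big|_D
$$
defines a point of $P$ with values in the even part of this algebra. It is congruent to the identity map of $P$ modulo nilpotents. For $i\in U$ we have
\begin{equation}\label{eq gamma}
\gamma_U(h)-\gamma_{U\sm i}(h)=\sum_{i\in U'\subset U}\pm\,\theta_{U'}\,d_{U'}h|_D ,
\end{equation}
where $\theta_{U'}$ is the product of the $\theta_j$, $j\in U'$. Let $h$ be a component of $h_U$ and let $i=i(h)$. Then the term with $U'=U$ vanishes by the definition of $D$, and the other terms vanish by induction. Thus the family $(\gamma_U)_{U\subset S}$ satisfies the equations (\ref{eq B}).

By Lemma \ref{lem B}, the components of $f_i(x_S)-f_i(x_{S\sm i})$ vanish on $B_S$. The equations (\ref{eq B}) have independent differentials, so these components lie in the ideal that the equations generate. Hence $\gamma_S(f_i)=\gamma_{S\sm i}(f_i)$. The coefficient of $\theta_S$ in (\ref{eq gamma}) now gives $d_Sf_i|_D=0$.
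\end{proof}

We give $\cQ(P)$ the total degree and the homological vector field
$$
Q=d_1+\dots+d_r .
$$
Its tangent complex is the intersection complex (\ref{eq int}). A morphism of webs pulls back first integrals to first integrals, so $\cQ$ is a functor. A morphism $f$ of webs is a Morita map exactly when $\cQ(f)$ is one.

From now on $r=n+2$. By Section 2.2, the functor $\cQ$ takes values in $\NQ_n$.

For $T\subset I$, let $\cQ_T(P)$ be the NQ-manifold of the Reidemeister web $(F_j)_{j\notin T}$. It is the submanifold of $\cQ(P)$ on which all functions whose weight involves an index from $T$ vanish. These manifolds form a diagram $\cQ_\bullet(P)$, with $\cQ_\es(P)=\cQ(P)$ and $\cQ_I(P)=P$. Its tangent complexes form the face diagram of the subspaces $F_i$.

\section{Resolutions of NQ-manifolds}

\subsection{The web of a resolution}

\begin{definition}
A {\it resolution} of $M$ is an admissible diagram $E$ over $M$, together with a Morita map $t:E_I\to P(E)$ to an ordinary manifold, such that the tangent complexes satisfy (K) at every point of the base of $E_I$. A {\it morphism of resolutions} is a morphism of diagrams.
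\end{definition}

The fibres of the base map of $t$ are the leaves of the anchor of $E_I$. Hence a morphism of resolutions $E\to E'$ induces a smooth map $P(E)\to P(E')$.

\begin{proposition}\label{prop web}
Let $E$ be a resolution of $M$. Then $P=P(E)$ carries a Reidemeister web with $t^*F_S=H_0(K_S)$, and there are Morita maps
$$
M\longleftarrow\cZ(E)\longrightarrow\cQ(P).
$$
The web and these maps are functorial in $E$.
\end{proposition}

\begin{proof}
{\bf Step 1, the foliations.} Let $\widetilde P$ be the base of $E_I$, and let $\widetilde F_S\subset T\widetilde P$ be the part of $K_S$ of degree $0$. The rank of $H_0(K_S)$ is the Euler characteristic of $K_S$, so it is constant. Thus
$$
G_i=\widetilde F_i+\partial T_1E_I
$$
is a subbundle of $T\widetilde P$. Since $E_I\to E_{I\sm i}$ is a submersion, $G_i$ is the preimage of the image of the anchor of $E_{I\sm i}$. Hence $G_i$ is involutive. It contains $\ker dt$, and the fibres of $t$ are connected, so it is the preimage of a foliation $F_i$ on $P$. By (K) we have $dt(\widetilde F_S)=F_S$ for all $S$. In particular $P$ is a web.

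{\bf Step 2, the cubes close.} The foliations $\widetilde F_i$ form a web on $\widetilde P$. In the coordinates $(u_T)$ of Section 4.2, the first integrals of $\widetilde F_i$ are generated by the $u_T$ of degree $0$ with $i\notin T$. A cube is therefore a family with $u_T(x_U)=u_T(x_{U\cap T})$ for all $T$ and $U$. Clearly every corner closes. By Lemma \ref{lem B}, the cubes near a constant cube form the manifold $\widetilde B_S$.

The map $t$ sends cubes to cubes, and so it sends $\widetilde B_S$ to $B_S$. Both manifolds are built by adding one vertex at a time. At the vertex $U$, the induced map of tangent spaces to the fibres is the surjection $\widetilde F_U\to F_U$. Hence $\widetilde B_S\to B_S$ is a submersion at the constant cube. It follows that all nearby points of $B_S$ are cubes. By Lemma \ref{lem B}, $P$ is a Reidemeister web.

{\bf Step 3, the Morita maps.} Define $\cZ(E)\subset T[1]^rE_I$ by the equations $d_Sh=0$, where $h$ is a local function on $E_{I\sm i}$ and $i\in S$. By the chain rule, these equations amount to $d_Su_T=0$ for $S\not\subset T$. So $\cZ(E)$ is a graded submanifold, with coordinates $d_Su_T$ for $S\subset T$. The lift of $Q$ anticommutes with the $d_i$ and is tangent to $\cZ(E)$. We give $\cZ(E)$ the total degree and the homological vector field $Q+\sum d_i$. Its tangent complex is the middle term of (\ref{eq comp}) for $T=\es$.

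Functions on $M$ are killed by all $d_i$. So the composition $\cZ(E)\to E_I\to M$ is a morphism of NQ-manifolds. A local first integral of $F_i$ pulls back to a local function on $E_{I\sm i}$. So $T[1]^rt$ maps $\cZ(E)$ to $\cQ(P)$. This is a morphism of NQ-manifolds because $Q\circ t^*=0$.

The tangent maps of these two morphisms are the two surjective quasi-isomorphisms in (\ref{eq comp}). Their base maps $\widetilde P\to M_0$ and $\widetilde P\to P$ are covers by the definition of a resolution. All the constructions are functorial.
\end{proof}

\begin{proposition}\label{prop morita}
Let $E\to E'$ be a morphism of resolutions over a Morita map $f:M\to M'$, and suppose that $E\to f^*E'$ is a refinement. Then $P(E)\to P(E')$ is a Morita map of webs.
\end{proposition}

\begin{proof}
The map $E_I\to E'_I$ is a cover. Hence so is $E_I\to P(E')$, and therefore so is $P(E)\to P(E')$. The maps $K_S\to K'_S$ are surjective, and hence so are the maps $F_S\to F'_S$. By Proposition \ref{prop web}, the map of intersection complexes is a quasi-isomorphism because $f$ is one.
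\end{proof}

\begin{remark}
Let us return to Example 2 and work with germs at a unit. Let $E_\es$ be the Lie algebroid of the groupoid. For $T\ne\es$, let $E_T$ be its action algebroid on the manifold of $T$-tuples of arrows with a common source. The action is free, so $E_T$ has a Morita map to the quotient manifold. By Lemma \ref{lem K}, $E$ is a resolution. Its web is the web of composable pairs.
\end{remark}

\subsection{Existence of resolutions}

\begin{proposition}\label{prop exist}
Let $M\in\NQ_n$. Every admissible diagram $E'$ over $M$ has a refinement $E$ that is a resolution. It can be chosen so that each $E_T$ with $T\neq\es$ has a Morita map to an ordinary manifold.
\end{proposition}

\begin{proof}
Put $E_\es=M$. Suppose that $E_U$ has been constructed for all $U\subsetneq T$. Then the NQ-manifold $N_T$ in (\ref{eq N}) is defined. By (\ref{eq atlas}), choose $E_T$ with a cover $E_T\to N_T$ and a Morita map $E_T\to(N_T)_0$.

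The resulting diagram is submersive, because $N_T\to L_TE$ is a submersion. The map $E_I\to E'_I$ is a composition of pullbacks of covers, so it is a cover. For $T\ne\es$, the tangent homology of $E_T$ lies in degree $0$. Condition (K) now follows from Lemma \ref{lem K}.
\end{proof}

Taking for $E'$ the constant diagram, we see that every Lie $n$-algebroid is Morita equivalent to $\cQ(P)$ for some Reidemeister web $P$. Conversely, every Reidemeister web comes from a resolution. We need this in a relative form.

\begin{proposition}\label{prop standard}
Let $P\in\Web_{n+2}$. Every morphism from $\cQ_\bullet(P)$ to a submersive diagram $E'$ factors as
$$
\cQ_\bullet(P)\to E\to E' ,
$$
where $E$ is a resolution of $\cQ(P)$ with $P(E)=P$ as webs. The first map is the identity for $T=\es$, and the composition $P=\cQ_I(P)\to E_I\to P(E)$ is the identity.
\end{proposition}

\begin{proof}
Write $Y_T=\cQ_T(P)$ and put $E_\es=Y_\es$. We construct the $E_T$ by induction, together with quasi-isomorphisms $Y_T\to E_T$.

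Suppose that this is done for all $U\subsetneq T$. Then we have a morphism $Y_T\to N_T$. Lemma \ref{lem thick} extends it to a morphism $E_T\to N_T$, where $E_T$ is open in $Y_T\times T[1]W$. We claim that the composition $E_T\to L_TE$ is a submersion at the points of $P$. Since $N_T\to L_TE$ is a submersion, Lemma \ref{lem thick} reduces the claim to the surjectivity of $Y_T\to L_TE$ on $H_0$ of tangent complexes. By induction, the tangent complex of $L_TE$ is the homotopy limit of the tangent complexes of the $Y_U$, $U\subsetneq T$. So the homotopy fibre of the map in question is the complex $K(T,\es)$ of the face diagram. By (\ref{eq face}) it has no homology in degree $-1$. This proves the claim. We shrink $E_T$ so that $E_T\to L_TE$ is a submersion everywhere.

At the last step $E_I$ is open in $P\times T[1]W$. Let $t$ be its projection to $P$. Along $P$, the tangent diagram of $E$ is quasi-isomorphic to the face diagram. So (K) holds along $P$, with the given subspaces $F_i$, and hence it holds near $P$. The base map of $E_I\to\cQ(P)$ restricts to the identity on $P$. By Lemma \ref{lem shrink}, we can shrink $E_I$ so that both this map and $t$ are covers. Then $E$ is a resolution. Its web can be read off along the section $P\subset E_I$, so it is the given web.
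\end{proof}

\section{Equivalence of categories}

\subsection{$\cQ$ is an equivalence of Morita categories}

\begin{theorem}\label{th main}
For every $n\geq1$, the functor $\tau\circ\cQ$ induces an equivalence of categories
$$
\Ho(\Web_{n+2})\ \simeq\ \Ho(\Lie_n).
$$
A Lie $n$-algebroid whose tangent homology is non-zero in degree $n$ at some point is not Morita equivalent to $\cQ(P)$ for any Reidemeister web $P$ with fewer than $n+2$ foliations.
\end{theorem}

\begin{proof}
The second statement follows from the vanishing of homology in Section 2.2. For the first, by Lemma \ref{lem trunc} it is enough to construct a quasi-inverse $\G$ of $\cQ:\Ho(\Web_{n+2})\to\Ho(\NQ_n)$.

For a morphism of resolutions $\varphi$, let $[\varphi]$ be the class of the induced morphism of webs in $\Ho(\Web_{n+2})$. By Proposition \ref{prop morita}, $[\varphi]$ is invertible if $\varphi$ is a refinement.

\medskip

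{\bf Step 1, homotopy invariance.} We claim that $[\varphi]=[\psi]$ whenever two morphisms of resolutions $\varphi,\psi:E\to E'$ lie over the same morphism $M\to M'$.

By Proposition \ref{prop exist}, the diagram $E'\times_{M'}E'$ has a refinement $B$ that is a resolution. The two projections $\beta_1,\beta_2:B\to E'$ are refinements. Let $\chi$ be any morphism from a resolution $A$ to $E'\times_{M'}E'$. Pull $B$ back along $\chi$ and apply Proposition \ref{prop exist}. We get a refinement of resolutions $\alpha:A'\to A$ and a morphism $\delta:A'\to B$ with
$$
(\beta_1\delta,\beta_2\delta)=\chi\alpha .
$$
First let $\chi$ be the diagonal. Then $[\beta_1][\delta]=[\alpha]=[\beta_2][\delta]$. So $[\delta]$ is invertible and $[\beta_1]=[\beta_2]$. Next let $\chi=(\varphi,\psi)$. With the new $\alpha$ and $\delta$ we obtain
$$
[\varphi][\alpha]=[\beta_1][\delta]=[\beta_2][\delta]=[\psi][\alpha].
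$$
Since $[\alpha]$ is invertible, the claim follows.

\medskip

{\bf Step 2, construction of $\G$.} Let $E,E'$ be resolutions of $M,M'$, and let $f:M\to M'$ be a morphism. Apply Proposition \ref{prop exist} to $E\times_{M'}E'$. We get a resolution $B$ with a refinement $\beta:B\to E$ and a morphism $\beta':B\to E'$ over $f$. For any such pair $(\beta,\beta')$ put
$$
\G(f;E,E')=[\beta'][\beta]^{-1}:P(E)\to P(E').
$$
Any two resolutions of $M$ have a common refinement that is a resolution. So by Step 1 this morphism does not depend on the pair. In particular, it equals $[\varphi]$ if there is a morphism $\varphi:E\to E'$ over $f$.

Suppose that $B'$ is used in the same way for $g:M'\to M''$. Choose a resolution that refines $B$ and maps to $B'$ over $f$. Its two maps to $E'$ have the same class by Step 1. Therefore
$$
\G(gf;E,E'')=\G(g;E',E'')\,\G(f;E,E').
$$
If $f$ is a Morita map, then $\G(f;E,E')$ is invertible. Indeed, $E\times_{M'}E'$ is a refinement of $f^*E'$, so Proposition \ref{prop morita} applies to the morphism $\beta'$ constructed above.

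Choose a resolution $E(M)$ of each $M$, and put $\G(M)=P(E(M))$. We obtain a functor $\G:\Ho(\NQ_n)\to\Ho(\Web_{n+2})$.

\medskip

{\bf Step 3, $\cQ\G\simeq\id$.} Proposition \ref{prop web} gives isomorphisms $\cQ(P(E))\to M$ in $\Ho(\NQ_n)$. They are natural with respect to morphisms of resolutions. Hence they are natural with respect to the morphisms $\G(f;E,E')$.

\medskip

{\bf Step 4, $\G\cQ\simeq\id$.} For each web $P$, choose a morphism $\cQ_\bullet(P)\to E^P$ as in Proposition \ref{prop standard}, taking for $E'$ the one-point diagram. Let $f:P\to P'$ be a morphism of webs. Apply Proposition \ref{prop standard} to the induced morphism
$$
\cQ_\bullet(P)\longrightarrow E^P\times E^{P'} .
$$
We get a resolution $B$ of $\cQ(P)$ with $P(B)=P$. It has a morphism to $E^P$ over the identity, which induces $\id_P$. It also has a morphism to $E^{P'}$ over $\cQ(f)$, which induces $f$. By Step 2, $\G(\cQ(f);E^P,E^{P'})$ is the class of $f$. So the isomorphisms
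$$
\G(\id;E(\cQ(P)),E^P):\G\cQ(P)\to P
$$
are natural in $P$.
\end{proof}

\subsection{Classification of germs}

We now work with germs at marked points. All the constructions above apply to germs, with the conditions on the topology of fibres omitted. A Morita map of germs is thus a submersion that is a quasi-isomorphism at the marked point. Morita maps are stable under pullback and composition. So two Morita equivalent germs $M,M'$ are joined by a single pair of Morita maps $M\leftarrow M''\to M'$.

\begin{definition}
A germ of an $(n+2)$-web is in {\it general position} if at the marked point
\begin{itemize}
\item[(i)] any $n+1$ of the subspaces $F_i$ form a coordinate family;
\item[(ii)] $\bigcap_{i\in S}F_i\subset\sum_{j\notin S}F_j$ for every non-empty $S\subset I$.
\end{itemize}
It is {\it transitive} if $\sum_iF_i=TP$.
\end{definition}

A transitive $3$-web is in general position exactly when its foliations are pairwise complementary. The parallel web of Example 1 is transitive and in general position.

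Let $C$ be the face diagram at the marked point. By Lemma \ref{lem coord}, condition (i) is equivalent to
\begin{itemize}
\item[(i$'$)] $H_k(C_T)=0$ for $k>0$ and $T\neq\es$.
\end{itemize}
By (\ref{eq face}), condition (ii) says that the maps $H_0K(T,\es)\to H_0(C_T)$ vanish for $T\ne\es$. Since $H_{-1}K(T,\es)=0$, this is equivalent to
\begin{itemize}
\item[(ii$'$)] $H_0(C_T)\to H_0\big(\holim_{U\subsetneq T}C_U\big)$ is an isomorphism for $T\neq\es$.
\end{itemize}

Suppose that a Reidemeister germ $P$ satisfies (i), and let $T\neq\es$. The tangent complex of $\cQ_T(P)$ is then exact in positive degrees near the marked point. So the image $\sum_{j\notin T}F_j$ of its anchor has constant rank and is a foliation. Let $X_T$ be its local leaf space. Then $\cQ_T(P)\to X_T$ is a Morita map. We have $X_I=P$, and $X_{I\sm i}$ is the leaf space of $F_i$.

\begin{lemma}\label{lem section}
Let $\pi:P''\to P$ be a Morita map between Reidemeister germs that both satisfy {\rm(i)}. Then $\pi$ has a section that is a morphism of webs.
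\end{lemma}

\begin{proof}
At the marked point put $V=\ker d\pi$, and consider the subspaces $V\cap F''_i$. Their face diagram $C^V$ is the kernel of the surjection $C''\to C$. So $C^V_\es$ is acyclic, and $C^V_T$ is exact in positive degrees for $T\neq\es$. By Lemma \ref{lem coord},
$$
V=\bigoplus_{U\neq\es}V_U,\qquad V\cap F''_i=\bigoplus_{U\ni i}V_U .
$$
For $T\ne\es$, the kernel of the tangent map of the submersion $X''_T\to X_T$ is $H_0(C^V_T)=\bigoplus_{U\subset T}V_U$.

For each $U\ne\es$, choose a map $v_U:X''_U\to V_U$ that vanishes at the marked point and whose differential restricts on this kernel to the projection onto $V_U$. By the inverse function theorem, $\pi$ and the $v_U$ give compatible isomorphisms
$$
X''_T\simeq X_T\times\prod_{\es\neq U\subset T}V_U .
$$
The cases $T=I$ and $T=I\sm i$ show that $P''$ is the product of $P$ with a linear web. Take the zero section.
\end{proof}

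\begin{theorem}\label{th local}
The functor $\tau\circ\cQ$ induces a bijection between
\begin{itemize}
\item isomorphism classes of germs of Reidemeister $(n+2)$-webs in general position, and
\item Morita classes of germs of Lie $n$-algebroids.
\end{itemize}
If $P$ corresponds to $M$, and $h_k$ is the dimension of the $k$-th tangent homology of $M$ at the marked point, then
$$
\dim P=\sum_{k=0}^n\binom{n+1}{k}h_k .
$$
\end{theorem}

\begin{proof}
{\bf Step 1, existence.} Put $E_\es=M$ and construct the $E_T$ by induction. In the base of $L_TE$, choose a germ of a submanifold $Y$ whose tangent space is complementary to the image of the anchor. Apply Lemma \ref{lem thick} to $Y\to L_TE$. This gives a submersion $E_T\to L_TE$ that is an isomorphism on $H_0$, and a Morita map $E_T\to Y$.

By Lemma \ref{lem K}, $E$ is a resolution. By (\ref{eq comp}), its tangent diagram is quasi-isomorphic to the face diagram of $P(E)$. So $P(E)$ satisfies (i$'$) and (ii$'$). By Proposition \ref{prop web}, $\cQ(P(E))$ is Morita equivalent to $M$.

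\medskip

{\bf Step 2, uniqueness.} Let $P$ and $P'$ be in general position, and suppose that we have Morita maps $\cQ(P)\leftarrow M\to\cQ(P')$. Take resolutions of $\cQ(P)$ and $\cQ(P')$ as in Proposition \ref{prop standard}. Pull both back to $M$, form their product over $M$, and apply Proposition \ref{prop exist}. The web $P''$ of the resulting resolution satisfies (i$'$) by (\ref{eq comp}). By Proposition \ref{prop morita}, it has Morita maps to $P$ and to $P'$.

Compose a section from Lemma \ref{lem section} with the map to $P'$. We obtain a morphism of webs $\varphi:P\to P'$ such that $C_\es\to C'_\es$ is a quasi-isomorphism. Let $T\ne\es$, and suppose that $C_U\to C'_U$ is a quasi-isomorphism for all $U\subsetneq T$. Then the same holds for the homotopy limits, and so it holds for $C_T\to C'_T$ by (i$'$) and (ii$'$). By induction it holds for all $T$.

The case $T=I$ shows that $\varphi$ is a local diffeomorphism. The case $T=I\sm i$ shows that $F_i$ and $F'_i$ have the same rank. Hence $\varphi$ is an isomorphism of webs.

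\medskip

{\bf Step 3, the dimension.} Let $j\notin S$. By (i$'$) and (\ref{eq fib}), the complexes $K(S,A)$ with $A\ne\es$ have homology in degree $0$ only. Consequently $H_0K(S,\{j\})$ embeds in $H_0(C_{S\cup j})$. By (ii), the map $H_0K(S\cup j,\es)\to H_0K(S,\{j\})$ is therefore zero. The long exact sequence of (\ref{eq fib}) gives
$$
H_kK(S\cup j,\es)\simeq H_{k+1}K(S,\es)\quad(k\geq0),\qquad H_0K(S,\{j\})\simeq H_0K(S,\es).
$$
Hence $\dim H_0K(S,\{j\})=h_{|S|}$. Additivity of Euler characteristics in (\ref{eq fib}) yields $\dim P=\sum_{S\subset I\sm j}h_{|S|}$.
\end{proof}

A Lie $n$-algebra is a Lie $n$-algebroid over a point.

\begin{corollary}
Isomorphism classes of germs of transitive Reidemeister $(n+2)$-webs in general position are in bijection with quasi-isomorphism classes of finite-dimensional Lie $n$-algebras.
\end{corollary}

\begin{proof}
Transitivity means that $h_0=0$. In this case the anchor morphism $M\to T[1]M_0$ is a submersion. Its fibre $M_x$ over the marked point is a Lie $n$-algebra. It depends functorially on $M$, and the inclusion $M_x\to M$ is a quasi-isomorphism. So Morita equivalent germs have quasi-isomorphic fibres. Conversely, Lemma \ref{lem thick} turns any quasi-isomorphism of germs $Y\to Z$ into a pair of Morita maps $Y\leftarrow E\to Z$.
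\end{proof}

For $n=1$ this is the classical correspondence between Reidemeister $3$-webs and Lie algebras. For $n=2$, take the string Lie $2$-algebra of a simple Lie algebra $\mathfrak g$. It corresponds to a unique germ of a Reidemeister $4$-web in general position, on a manifold of dimension $3\dim\mathfrak g+3$.

\subsection{Abelian relations}

Abelian relations are the basic invariants of a web \cite{BB,CG}. An {\it abelian relation of $p$-forms} on a germ $P$ is a family $(\omega_i)_{i\in I}$ such that $\omega_i$ is a basic $p$-form for $F_i$ and
$$
\omega_1+\dots+\omega_{n+2}=0 .
$$
We do not require the forms to be closed. For $p=0$ this is a functional equation between first integrals. A relation is {\it trivial} if $\omega_i=\sum_j\omega_{ij}$, where $\omega_{ij}=-\omega_{ji}$ is basic for both $F_i$ and $F_j$.

For a germ $M$, let $\Omega^p(M)$ be the complex of germs of $p$-forms. It is graded by the degree of coordinates, and its differential is the Lie derivative along $Q$.

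\begin{theorem}\label{th abelian}
Let $P$ be the germ of a web that corresponds to $M$ in Theorem \ref{th local}. For every $p\geq0$ there is an isomorphism
$$
H^n\big(\Omega^p(M)\big)\ \simeq\ \frac{\{\text{abelian relations of $p$-forms on }P\}}{\{\text{trivial relations}\}} .
$$
These isomorphisms commute with the de Rham differential.
\end{theorem}

\begin{proof}
We first show that a Morita map of germs $f:M'\to M$ induces a quasi-isomorphism on $\Omega^p$. The kernel of its tangent map is acyclic. So there are homogeneous functions $\eta^a$, vanishing at the marked point, such that the linear parts of the $\eta^a$ and $Q\eta^a$ give a basis of the dual of this kernel. Then
$$
(f,\eta,Q\eta):M'\to M\times T[1]W
$$
is an isomorphism. The Euler vector field of $T[1]W$ is the bracket of $Q$ with $\sum\eta^a\partial/\partial(d\eta^a)$, so the usual proof of the Poincar\'e lemma applies. We may therefore assume that $M=\cQ(P)$.

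The complex $\Omega^p(\cQ_T(P))$ is the quotient of $\Omega^p(M)$ by the components whose weight involves an index from $T$. Consider the sequence of alternating restriction maps
$$
0\to\Omega^p(M)\to\bigoplus_{|T|=1}\Omega^p(\cQ_T(P))\to\dots\to\Omega^p(\cQ_I(P))\to0 .
$$
It is exact in each weight that misses at least one index. The remaining weights occur only in $\Omega^p(M)$, and only in degrees at least $n+2$. Hence in degrees at most $n$ the cohomology of $\Omega^p(M)$ is that of the total complex of the terms with $T\neq\es$.

For these terms $\cQ_T(P)\to X_T$ is a Morita map. So the total complex is quasi-isomorphic to the complex that has $\bigoplus_{|T|=k+1}\Omega^p(X_T)$ in degree $k$. Around degree $n$ it reads
$$
\bigoplus_{i<j}\Omega^p(X_{I\sm\{i,j\}})\to\bigoplus_i\Omega^p(X_{I\sm i})\to\Omega^p(P).
$$
After an adjustment of signs, the kernel in the middle consists of the abelian relations, and the image consists of the trivial ones. All the maps used commute with the de Rham differential.
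\end{proof}

For instance, the relation $\sum a_i=0$ of the parallel web corresponds to the coordinate of degree $n$ of the abelian Lie $n$-algebra. The symplectic form of a Courant algebroid gives a class of abelian relations of $2$-forms on its $4$-web.

\begin{remark}
For germs we have used only the implicit function theorem, the Frobenius theorem, flows and the Poincar\'e lemma. Hence Theorems \ref{th local} and \ref{th abelian} and the Corollary also hold in the real-analytic and holomorphic categories.
\end{remark}

\section{Appendix}

It remains to prove Lemmas \ref{lem trunc} and \ref{lem shrink}.

\begin{proof}[\bf Proof of Lemma \ref{lem trunc}]
The tangent complex of $M$ is bounded and exact above degree $n$. So $\partial T_{n+1}M$ is a subbundle of $T_nM$. Let $\mathcal O'$ be the sheaf of subalgebras generated by all functions of degree less than $n$, and by the functions of degree $n$ whose linear part vanishes on this subbundle.

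Locally, choose coordinates $\xi^a,\eta^b$ of degree $n$ such that the linear parts of the $\xi^a$ span the annihilator of $\partial T_{n+1}M$. Then $\mathcal O'$ is generated by the $\xi^a$ and the coordinates of lower degree. The functions $\zeta^b=Q\eta^b$ can be included among the coordinates of degree $n+1$.

We check that $Q$ preserves $\mathcal O'$. For functions of degree less than $n$ this follows from $\partial^2=0$. The function $Q\xi^a$ has zero linear part, so it involves only coordinates of degree at most $n$. In the identity $Q(Q\xi^a)=0$, the coefficient of $\zeta^b$ is $\partial(Q\xi^a)/\partial\eta^b$. Hence $Q\xi^a$ does not depend on the $\eta^b$, and it lies in $\mathcal O'$.

Thus $\mathcal O'$ defines a Lie $n$-algebroid $\tau M$ over $M_0$, with tangent complex
$$
T_nM/\partial T_{n+1}M\to T_{n-1}M\to\dots\to T_0M .
$$
The construction is functorial. This description shows that $M\to\tau M$ is a Morita map and that $\tau$ preserves Morita maps.
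\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem shrink}]
The map $\Psi(x,\eta)=(s(x,\eta),\eta)$ is the identity on $B\times\{0\}$ and a local diffeomorphism along it. So it maps an arbitrarily small neighbourhood $N$ of $B\times\{0\}$ diffeomorphically onto a neighbourhood $\Omega$. Write the inverse as $(y,\eta)\mapsto(x(y,\eta),\eta)$.

Fix a Riemannian metric on $B$ and put $c(y)=1+\|\partial_\eta x(y,0)\|$. After shrinking, we may assume that all slices $\Omega_y\subset\R^m$ are star-shaped and that
$$
\|\partial_\eta x(y,\eta)\|<c(x(y,\eta))\quad\text{on }\Omega .
$$
Choose a smooth function $\delta>0$ on $B$ such that $c\,\|d\delta\|<1$ and the set $O=\{(x,\eta)\mid|\eta|<\delta(x)\}$ lies in $N$. A locally finite sum of bump functions with sufficiently small positive coefficients will do.

Both maps $O\to B$ are surjective submersions. The fibres of the projection are balls. The fibre of $s$ over $y$ is diffeomorphic to
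$$
\{\eta\in\Omega_y\mid\ |\eta|-\delta(x(y,\eta))<0\}.
$$
The function in this formula is negative at $0$ and strictly increasing along each ray of $\Omega_y$. So the fibre is star-shaped.
\end{proof}

\end{document}
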